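\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\epsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rmd}{{\rm d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal rates in the quenched invariance principle]{Optimal rates in the quenched invariance principle for random Young towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Wasserstein convergence rate in the quenched invariance principle for random Young towers over an arbitrary ergodic driving system. For return-time tails $k^{-a}(\log k)^b$ with $a>2$, the rate in $\W_p$ is $n^{-1/2+1/a}(\log n)^{b/a}$ when $p<a$, and we also find it for every $p\ge a$. For tails $e^{-ck^\gamma}$, $0<\gamma\le1$, it is $n^{-1/2}(\log n)^{1+1/\gamma}$. We prove matching lower bounds in all cases, logarithms included. Earlier Wasserstein rates did not go beyond $n^{-1/4}$. No decay of correlations is assumed. The key step is a coding of the tower by independent variables with uniformly likely regeneration times.
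\end{abstract}

\maketitle

\section{Introduction}

A random dynamical system consists of a measure-preserving map $\sigma$ of a probability space $(\Omega,\P)$, the driving system, and of maps $f_\omega$ of a phase space, composed as $f_\omega^n=f_{\sigma^{n-1}\omega}\circ\cdots\circ f_\omega$. Quenched limit theorems describe the Birkhoff sums along these compositions for a fixed typical $\omega$. The summands are then dependent and nonstationary.

For nonuniformly expanding maps, a standard model is the random Young tower (RYT). This random version of the towers of \cite{Y} was introduced in \cite{BBM}, and was developed for polynomial tails in \cite{BBR} and for ergodic driving in \cite{ABRV}. Quenched almost sure invariance principles (QASIP) for such towers and for random intermittent maps are proved in \cite{Su,DHL}.

In this paper we study the speed of convergence to Brownian motion in the Wasserstein distance
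\[
\W_p(X,Y)=\inf\big\{(E\|X'-Y'\|_\infty^p)^{1/p}: X'=_dX,\ Y'=_dY\big\},\qquad p\ge1,
\]
where $\|\cdot\|_\infty$ is the supremum norm of a path or a vector. The closest earlier work is that of Liu, Saussol, Vaienti and Wang \cite{LSVW}. They consider a RYT whose return times have tails of order $k^{-a}$ with $a>5$, and they assume quenched decay of correlations. For $4\le q<a-1$ they obtain the rate $n^{-1/4+1/(2q)}$ in $\W_{q/4}$. Fleming-V\'azquez and Wang \cite{FW} treat sequential systems under a functional correlation bound. Their result covers random intermittent maps in the range corresponding to $a>2$, with rates that approach $n^{-1/4}$ as $a\to\infty$.

For deterministic systems, rates were obtained in \cite{AM,LW,P,MW}. Melbourne and Wang \cite{MW} reach $n^{-1/4}(\log n)^{1/2}$ for $a>4$ and $n^{-1/2+1/a+\eps}$ for $2<a\le4$. Passing $n^{-1/4}$ in the Wasserstein distance is stated in \cite[Section~2.2]{FW} to be an open problem, even in the stationary case. On the other hand, Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM1,CDKM2} proved almost sure approximations of Koml\'os--Major--Tusn\'ady type \cite{KMT} for deterministic towers.

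We obtain the optimal rate for every $a>2$ and every $p\ge1$, under a subset of the hypotheses of \cite{LSVW}. Before normalization, the error has the size of the longest excursion up to time $n$. We also obtain the optimal rate for exponential and stretched exponential tails. For exponential tails it is $n^{-1/2}(\log n)^2$, so the rate $n^{-1/2}\log n$ of the i.i.d.\ theory fails under general ergodic driving.

The proof has three parts. First, we write the quenched process as a function of independent variables, one for each time. We use a splitting of densities from Korepanov \cite{K} (see \cite{KL} for a nonstationary version), and a construction from the infinite past in the spirit of \cite{CFF}. The main observation is that a uniform bound on the mass of the tower makes every time a regeneration time with probability bounded below. Second, we extend Sakhanenko's inequalities to sums of functions of two consecutive independent variables. The conditioning used there is due to Berkes, Liu and Wu \cite{BLW}; see also \cite{KW}. Our form of it needs no lower bound on variances. Third, a truncation at two levels and a comparison of martingale variances avoid any logarithmic loss.

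Section 2 describes the towers, and Section 3 states the results. The coding is constructed in Section 4. Section 5 contains auxiliary lemmas, Section 6 the proofs of the main results, and Section 7 examples.

We use the following conventions.\\
(1) $B$ is a standard Brownian motion. $\P$ and $\E$ refer to the driving system, while $P$, $E$ and $\|\cdot\|_p$ refer to a fixed $\omega$.\\
(2) $x\ll y$ means $x\le Cy$, and $x\asymp y$ means $x\ll y\ll x$. The positive constants $C,c$ may change from line to line and never depend on $n$. In Sections 4 and 5 they depend on $\omega$ only when this is indicated.\\
(3) Intervals of times are sets of integers, and $|I|$ is the cardinality of $I$.

\section{The setup}

\subsection{Random Young towers}
Let $\sigma$ be an invertible ergodic measure-preserving map of $(\Omega,\P)$, and let $(\Lambda,m)$ be a probability space. For a.e.\ $\omega$ we are given, measurably in $\omega$, a countable partition of $\Lambda$, a return time $R_\omega:\Lambda\to\{1,2,\dots\}$ that is constant on its elements, and a return map $G_\omega=f_\omega^{R_\omega}:\Lambda\to\Lambda$. The tower is
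\[
\Delta_\omega=\{(x,l):x\in\Lambda,\ 0\le l<R_{\sigma^{-l}\omega}(x)\}.
\]
Each level inherits the measure $m$ and the partition at $\sigma^{-l}\omega$. The tower map $F_\omega:\Delta_\omega\to\Delta_{\sigma\omega}$ sends $(x,l)$ to $(x,l+1)$ if $l+1<R_{\sigma^{-l}\omega}(x)$, and to $(G_{\sigma^{-l}\omega}x,0)$ otherwise.

The separation time $s_\omega(x,y)$ is $0$ if $x,y\in\Lambda$ lie in different partition elements, and is $1+s_{\sigma^{R_\omega(x)}\omega}(G_\omega x,G_\omega y)$ otherwise. On level $l$ of $\Delta_\omega$ we use $s_{\sigma^{-l}\omega}$. Points on different levels have separation time $0$.

Put $\rho(x)=x^{-a}(\log x)^b$, where $a>1$ and $b\ge0$. A random variable has a \emph{stretched exponential tail} if it exceeds $x$ with probability at most $Ce^{-cx^v}$ for some $v>0$. The following conditions are required for a.e.\ $\omega$, with constants independent of $\omega$.

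\smallskip\noindent
(P1) {\bf Markov:} $G_\omega$ maps each partition element bijectively onto $\Lambda$.\\
(P2) {\bf Bounded distortion:} these branches and their inverses are nonsingular, and there are $C_0>0$ and $\beta\in(0,1)$ such that, for $x,y$ in the same element,
\[
|JG_\omega(x)/JG_\omega(y)-1|\le C_0\beta^{s_\omega(x,y)-1}.
\]
(P4) {\bf Aperiodicity:} there are integers $\tau_1,\dots,\tau_d\ge1$ with greatest common divisor $1$, and $\eps_0>0$, such that $m(R_\omega=\tau_i)\ge\eps_0$ for each $i$.\\
(P5) {\bf Return-time asymptotics:} $m(R_\omega>k)\le C\rho(k)$ for $k\ge n_1(\omega)$, where $n_1\ge2$ has a stretched exponential tail.\\
(P6) {\bf Finiteness:} $m(\Delta_\omega)\le M$.

\smallskip
The labels are those of \cite{LSVW}. We do not need their conditions (P3) (weak expansion), (P7) (annealed tails) and (P8) (quenched decay of correlations). We also consider the following condition, which implies (P6), and (P5) for every $a$.

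\smallskip\noindent
(P5$'$) For some $\gamma\in(0,1]$, $m(R_\omega>k)\le Ce^{-ck^\gamma}$ for all $k\ge0$.

\smallskip
Let $K>0$ be a random variable with a stretched exponential tail. The class $\mathcal F_\beta^K$ consists of the measurable families $\phi_\omega:\Delta_\omega\to\R$ with
\[
|\phi_\omega|\le M_\phi,\qquad|\phi_\omega(x)-\phi_\omega(y)|\le C_\phi K_\omega\beta^{s_\omega(x,y)}.
\]

\begin{prop}\label{meas}
Assume (P1), (P2), (P4) and (P6). For a.e.\ $\omega$ there is a unique equivariant sequence of probability measures $\mu_{\sigma^t\omega}$ on $\Delta_{\sigma^t\omega}$, $t\in\Z$, with the following properties, uniformly in $t$. Their densities are bounded, and on each partition element they are either zero or have a logarithm that is Lipschitz with respect to $\beta^{s}$.
\end{prop}

The proof is in Section 4. By uniqueness, these are the measures used in \cite{LSVW}.

\subsection{Preliminaries}
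Our main external tool is the following.

\begin{thm}[Sakhanenko]\label{sak}
Let $\zeta_1,\dots,\zeta_J$ be independent and centered, let $q_j=\sum_{i\le j}E\zeta_i^2$, and let $r>2$. Put $\mathcal E=\W_r\big((\sum_{i\le j}\zeta_i)_{j\le J},(B(q_j))_{j\le J}\big)$.\\
$(a)$ $\mathcal E^r\le C_r\sum_iE|\zeta_i|^r$.\\
$(b)$ If $E|\zeta_i|^3e^{|\zeta_i|/\tau}\le\tau E\zeta_i^2$ for all $i$, then $\mathcal E\le C_r\tau\log(2+J)$.
\end{thm}

Part (a) is from \cite{S85}. Under the hypothesis of (b), \cite{S84} (see \cite[Theorem~1]{Z}) gives a coupling whose maximal error $\mathcal D$ satisfies $Ee^{c\mathcal D/\tau}\le1+\sqrt{q_J}/\tau$, with $c$ absolute. The hypothesis also forces $q_J\le J\tau^2$, and (b) follows.

We use freely the triangle inequality for $\W_p$, the gluing of couplings, and the convexity of $\W_p^p$ under mixtures \cite[Theorem~4.8]{V}. For independent $\lambda_s\ge0$, Rosenthal's inequality reads
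\begin{equation}\label{ros}
\Big\|\sum_s\lambda_s\Big\|_p\le C_p\Big(\sum_sE\lambda_s+\Big(\sum_sE\lambda_s^p\Big)^{1/p}\Big).
\end{equation}
Finally, the variable
\[
\Upsilon=\sup_{0\le t<t'\le1}\frac{|B(t')-B(t)|}{\sqrt{(t'-t)\log(e/(t'-t))}}
\]
has all moments. By scaling, for $0<h\le x$,
\begin{equation}\label{mod}
\Big\|\sup_{t,t'\le x,\ |t-t'|\le h}|B(t)-B(t')|\Big\|_p\le C_p\sqrt{h\log(ex/h)}.
\end{equation}

\section{Statement of main results}

Throughout, (P1), (P2) and (P4) hold, $\phi\in\mathcal F_\beta^K$, and $\int\phi_\omega\,\rmd\mu_\omega=0$. On $(\Delta_\omega,\mu_\omega)$ put
\[
S_k=\sum_{i=0}^{k-1}\phi_{\sigma^i\omega}\circ F_\omega^i,\qquad\Sigma_k^2=\int S_k^2\,\rmd\mu_\omega,\qquad V_k=\max_{0\le i\le k}\Sigma_i^2 .
\]
When $\Sigma_n>0$, the self-normalized process of \cite{LSVW} is
\[
\overline W_n^\omega(t)=\frac1{\Sigma_n}\Big[S_N+\frac{t\Sigma_n^2-\Sigma_{N-1}^2}{\Sigma_N^2-\Sigma_{N-1}^2}\,\phi_{\sigma^N\omega}\circ F_\omega^N\Big],\qquad t\in[0,1],
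\]
where $N=N_n(t)=\min\{1\le k\le n:t\Sigma_n^2\le\Sigma_k^2\}$ and $0/0=0$. The fraction lies in $[0,1]$. The paths can jump if $\Sigma_k^2$ is not monotone, which does not affect the definition of $\W_p$. We also put
\[
\mathcal D_p^\omega(n)=\W_p\big((S_k)_{k\le n},(B(V_k))_{k\le n}\big)
\]
and
\[
r_p(n)=\begin{cases}
n^{1/a}(\log n)^{b/a},&1\le p<a,\\
n^{1/a}(\log n)^{(b+1)/a},&p=a,\\
n^{1-(a-1)/p}(\log n)^{b/p},&p>a.
\end{cases}
\]

\begin{thm}\label{poly}
Assume (P5) with $a>2$, and (P6). There is a constant $\Sigma^2\ge0$ such that the following hold for a.e.\ $\omega$ and every $p\ge1$.\\
$(1)$ $\Sigma_n^2/n\to\Sigma^2$.\\
$(2)$ $\mathcal D_p^\omega(n)\le C_{\omega,p}\,r_p(n)$ for all $n\ge2$.\\
$(3)$ If $\Sigma^2>0$, then $\W_p(\overline W_n^\omega,B)\le C_{\omega,p}\,n^{-1/2}r_p(n)$ for all $n\ge2$ with $\Sigma_n>0$.
\end{thm}

\begin{thm}\label{expo}
Under (P5$'$), Theorem~\ref{poly} holds with $r_p(n)$ replaced by $(\log n)^{1+1/\gamma}$.
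\end{thm}

Neither theorem can be improved.

\begin{thm}\label{low}
$(1)$ In the setting of Theorem~\ref{poly}, let $\Sigma^2>0$. Suppose there are $c_*,l_0>0$ such that, for a.e.\ $\omega$,
\[
\liminf_{k\to\infty}\frac{m(R_\omega>k)}{\rho(k)}>c_*,\qquad\phi_\omega(x,l)\ge c_*\ \text{ if }l_0\le l\le R_{\sigma^{-l}\omega}(x)-l_0 .
\]
Then $\W_p(\overline W_n^\omega,B)\asymp n^{-1/2}r_p(n)$ as $n\to\infty$, for a.e.\ $\omega$ and every $p\ge1$. Such systems exist for all $a>2$ and $b\ge0$.\\
$(2)$ For every $\gamma\in(0,1]$ there is a system as in Theorem~\ref{expo}, with $K=1$ and $\Sigma^2>0$, such that $\W_p(\overline W_n^\omega,B)\asymp n^{-1/2}(\log n)^{1+1/\gamma}$ as $n\to\infty$, for a.e.\ $\omega$ and every $p\ge1$.
\end{thm}

\begin{cor}[QASIP]\label{asip}
For a.e.\ $\omega$ and every $\eps>0$ there is a Brownian motion on an extension of $(\Delta_\omega,\mu_\omega)$ such that, almost surely,
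\[
S_n-B(V_n)=O\big(n^{1/a}(\log n)^{(b+1)/a+\eps}\big)
\]
in the setting of Theorem~\ref{poly}, and $S_n-B(V_n)=O((\log n)^{1+1/\gamma+\eps})$ in that of Theorem~\ref{expo}.
\end{cor}

\begin{rem}
(1) The threshold $a>2$ is that of square-integrable return times. In the situation of Theorem~\ref{low}(1), convergence in $\W_p$ holds exactly for $p<2(a-1)$.

(2) The L\'evy--Prokhorov distance is at most $\W_p^{p/(p+1)}$. Taking $p=a$ gives it the rate $n^{-\frac{a-2}{2(a+1)}}(\log n)^{\frac{b+1}{a+1}}$.

(3) Up to $\eps$, Corollary~\ref{asip} extends the deterministic rates of \cite{CDKM1,CDKM2} to the quenched setting. The QASIP in \cite{LSVW} has an error of order $n^{1/4}$, up to logarithms, and requires $a>9$.

(4) The example for Theorem~\ref{low}(2) uses long stretches of the environment on which the variance grows slowly. We do not decide whether the exponent $1+1/\gamma$ can be lowered for deterministic systems.
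\end{rem}

\section{A regenerative coding}

In this section we assume (P1), (P2), (P4) and (P6). Fix a typical $\omega$, and write the subscript $t$ for $\sigma^t\omega$. A \emph{letter} at time $t$ is an element $e$ of the partition of $\Lambda$ at $\sigma^t\omega$, and $r(e)$ is its return time.

\subsection{The chain of conditional densities}
Fix $A\ge(C_0+1)/(1-\beta)$. Let $\mathcal C_t$ be the set of probability densities $g$ on $\Lambda$ with
\[
|\log g(x)-\log g(y)|\le A\beta^{s_t(x,y)}.
\]
Such densities satisfy $e^{-A}\le g\le e^A$. For $g\in\mathcal C_t$ and a letter $e$, let $g^e$ be the normalized push-forward of $g1_e$ under $G_t$. By (P2), $\log g^e$ has Lipschitz constant at most $A\beta+C_0\le A-1$.

Put $\vartheta=e^{-A}/A$. The derivative of $u\mapsto\log(e^u-\vartheta)$ is at most $A/(A-1)$ for $u\ge-A$. Hence
\begin{equation}\label{split}
g^e=\vartheta\cdot1+(1-\vartheta)\tilde g^e,\qquad\tilde g^e\in\mathcal C_{t+r(e)}.
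\end{equation}
Define a Markov chain on pairs $(t,g)$ with $g\in\mathcal C_t$ as follows. From $(t,g)$, choose the letter $e$ with probability $\int_eg\,\rmd m$. Then move to $(t+r(e),1)$ with probability $\vartheta$, and to $(t+r(e),\tilde g^e)$ otherwise. By \eqref{split} and induction, the letters produced from $(t,g)$ have the law of the itinerary of a point with density $g$ at time $t$.

We drive all paths of this chain by the same independent variables $\xi_t=(\varepsilon_t,J_t,U_t,U_t')$, $t\in\Z$. The four components are independent. The variable $\varepsilon_t$ is Bernoulli with parameter $\kappa=\vartheta e^{-A}$, the letter $J_t$ has law $m$, and $U_t,U_t'$ are uniform on $(0,1)$.

If $\varepsilon_t=1$, the chain chooses the letter $J_t$ and moves to $(t+r(J_t),1)$, whatever $g$ is. This is possible because $\vartheta\int_eg\,\rmd m\ge\kappa\,m(e)$. If $\varepsilon_t=0$, it uses the normalized remainder $\pi_{t,g}$ of the transition law. In that case the length of the step is $\min\{k\ge1:\pi_{t,g}(r>k)\le U_t\}$, and the rest of the transition is sampled with $U_t'$. Put
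\[
\bar R_t=\begin{cases}r(J_t),&\varepsilon_t=1,\\
\min\{k\ge1:e^Am(R_t>k)\le(1-\kappa)U_t\},&\varepsilon_t=0.\end{cases}
\]
Every step taken from time $t$ has length at most $\bar R_t$. With $\Gamma_{t,i}=\{\varepsilon_t=1,\ r(J_t)=\tau_i\}$, we have
\begin{equation}\label{dom}
P(\bar R_t>k)\le2e^Am(R_t>k),\qquad P(\Gamma_{t,i})\ge c_0:=\kappa\eps_0 .
\end{equation}
Let $\G_t=\sigma(\xi_s:s<t)$.

\subsection{Regeneration times}
Let $\mathbb S\ni0$ be the additive semigroup generated by the $\tau_i$. Choose $T_0\ge1$ such that $\mathbb S$ contains all integers $\ge T_0$, and put $T=T_0+\max_i\tau_i$. For $0<k\in\mathbb S$, fix $i(k)$ with $k-\tau_{i(k)}\in\mathbb S$. Call a time $t$ \emph{good} if
\begin{itemize}
\item[(a)] $\Gamma_{t-k,i(k)}$ holds for every $k\in\mathbb S\cap[1,T]$;
\item[(b)] $s+\bar R_s\le t-T_0$ for every $s<t-T$.
\end{itemize}
This event belongs to $\G_t$.

\begin{lem}\label{good}
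If $t$ is good, every path started at a time $\le t-T_0$ passes through $(t,1)$. There is $c_1>0$ such that $P(t\text{ is good})\ge c_1$ for all $t$. Almost surely there are arbitrarily negative good times.
\end{lem}

\begin{proof}
By (b), such a path visits $t-k$ for some $k\in[T_0,T]\subset\mathbb S$. By (a), it then moves within $t-\mathbb S$ until it reaches $(t,1)$.

The conditions in (a) and (b) concern distinct variables $\xi_s$. Each has probability at least $c_0$, since the condition in (b) follows from $\Gamma_{s,1}$. By \eqref{dom} and (P6), the probabilities of failure in (b) have sum at most
\[
2e^A\sum_{l\ge0}m(R_{t-T_0-l}>l)=2e^Am(\Delta_{t-T_0})\le2e^AM .
\]
As $1-x\ge e^{-x/c_0}$ for $0\le x\le1-c_0$, we can take $c_1=c_0^T\exp(-2e^AM/c_0)$.

The last event in the statement has probability at least $c_1$ and belongs to $\bigcap_t\G_t$. Kolmogorov's zero-one law applies.
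\end{proof}

By Lemma~\ref{good}, the paths started at $(u,1)$ stabilize as $u\to-\infty$. We call the limit the \emph{two-sided path}. If it visits $t$, we denote its state there by $(t,g_t)$. The visit and the state are $\G_t$-measurable.

\begin{proof}[Proof of Proposition~\ref{meas}]
Give $\mu_t$ the density $(x,l)\mapsto E[g_{t-l}(x);\ t-l\text{ is visited}]$. The mass of level $l$ is the probability that the last visit up to time $t$ occurs at $t-l$. So $\mu_t$ is a probability measure. It is equivariant by \eqref{split}, and it has the required regularity because $g_{t-l}\in\mathcal C_{t-l}$.

Let $(\mu'_t)$ be another such sequence, and take $A$ larger than its Lipschitz constant. Start with $\mu'_u$ and condition on the partition element. At the next return we obtain a state of the chain. This return occurs after time $t$ with probability at most $C\sum_{s\le u}m(R_s>t-s)$, which tends to $0$ as $u\to-\infty$ by (P6). Letting $u\to-\infty$ and then $t\to-\infty$, Lemma~\ref{good} shows that the resulting path joins the two-sided path before any given time $k$ with probability tending to $1$. Hence $\mu'_k=\mu_k$.

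The same argument exhibits $\mu_k$ as the limit in total variation of the push-forwards of $m|_\Lambda$ from time $u$. So it is independent of $A$ and measurable in $\omega$.
\end{proof}

The value of $\phi_k$ at a point depends only on its level and its itinerary. Every cylinder is nonempty by (P1), so $\phi_k$ extends by continuity to all infinite itineraries. Two itineraries on the same level that share $j$ letters give values differing by at most $C_\phi K_k\beta^j$.

A path of the chain determines a level at time $k$ and an itinerary, which begins with the letter whose step covers $k$. Let $X_k=X_k(\xi)$ be the corresponding value of $\phi_k$ for the two-sided path. By construction,
\[
(X_k)_{k\ge0}=_d(\phi_k\circ F_\omega^k)_{k\ge0}\quad\text{under }\mu_\omega .
\]
From now on we take $S_k=\sum_{i=0}^{k-1}X_i$.

Fix for each $s$ a default value $\xi_s^\circ\in\Gamma_{s,1}$. For $T\le\ell\le\infty$, let $\xi_s^\ell=\xi_s$ if $\bar R_s\le\ell$, and $\xi_s^\ell=\xi_s^\circ$ otherwise. This truncation does not increase $\bar R_s$ and preserves the events $\Gamma_{s,i}$. Thus Lemma~\ref{good} and the next lemma also hold for $\xi^\ell$, with the same $c_1$.

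Let $O_t=\max\{0,\sup_{s<t}(s+\bar R_s-t)\}$, which is a.s.\ finite by (P6). Given $u\in\Z$, define \emph{trial times} by $t_0=u$ and $t_{i+1}=t_i+T+O_{t_i}$.

\begin{lem}\label{trial}
The two-sided path visits each interval $[t_i,t_{i+1})$. The probability that none of $t_1,\dots,t_j$ is good is at most $(1-c_1)^j$.
\end{lem}

\begin{proof}
The first visit at or after $t_i$ occurs no later than $t_i+O_{t_i}$. The $t_i$ are stopping times, and $t_{i+1}$ is $\G_{t_i}$-measurable. Condition (b) for $t_{i+1}$ holds automatically for $s<t_i$. The remaining conditions involve only $\xi_s$ with $s\ge t_i$. So, given $\G_{t_i}$, the time $t_{i+1}$ is good with probability at least $c_1$.
\end{proof}

\section{Auxiliary lemmas}

We now also assume (P5) with $a>2$. Let $X_k^{w,\ell}$ be the value of $\phi_k$ along the path that starts at $(k-w,1)$ and is driven by $\xi_s^\ell$ for $s\le k+w$ and by $\xi_s^\circ$ afterwards. It depends only on the $\xi_s$ with $|s-k|\le w$. Put
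\[
\mathcal A_w(\ell,L)=\bigcup_{s:\ \ell<\bar R_s\le L}[s-w,\ s+\bar R_s+w].
\]

\begin{lem}\label{loc}
Let $j\ge1$ and $\ell\ge T$ be integers, let $\ell\le L\le\infty$, and put $w=2j\ell$. Then
\[
|X_k(\xi^L)-X_k^{w,\ell}|\le2M_\phi1_{\mathcal A_w(\ell,L)}(k)+e_k,
\]
where $0\le e_k\le2M_\phi$ and $Ee_k\ll(1-c_1)^j+K_k\beta^j$.
\end{lem}

\begin{proof}
The trial times of $\xi^\ell$ from $k-w$ have increments at most $2\ell$. Hence, outside an event of probability at most $(1-c_1)^j$, there is a time $t\in[k-w+T,k]$ that is good for $\xi^\ell$.

Suppose also that $k\notin\mathcal A_w(\ell,L)$. Then each $s$ with $\xi_s^L\ne\xi_s^\ell$ satisfies $s>k+w$ or $s+\bar R_s<k-w$. So $t$ is good for $\xi^L$ as well. Both paths pass through $(t,1)$ and then take the same steps, of length at most $\ell$, from all times up to $k+w$. Their itineraries at time $k$ therefore share at least $j$ letters.
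\end{proof}

Define
\[
\delta_k(w)=\big\|X_k-E[X_k\mid\xi_s,\ |s-k|\le w]\big\|_1 .
\]
Then $\delta_k(w)\le2\|X_k-Y\|_1$ for every function $Y$ of these $\xi_s$. Define also
\[
H(\omega)=\sup_{s\in\Z}\big(\max\{n_1(\sigma^s\omega),K_{\sigma^s\omega}\}-|s|^{1/2}\big)\ge2 .
\]
By a union bound, $H$ has all moments. By the Borel--Cantelli lemma, for a.e.\ $\omega$ and every $\eps>0$,
\begin{equation}\label{temp}
\max\{n_1(\sigma^s\omega),K_s\}\le H_s\le C_{\omega,\eps}(1+|s|)^\eps .
\end{equation}

\begin{lem}\label{ned}
For $2<\alpha<a$ we have $\delta_k(w)\le C_\alpha H_k^{2a}(1+w)^{1-\alpha}$. Under (P5$'$) we have $\delta_k(w)\le C(1+K_k)e^{-cw^\gamma}$.
\end{lem}

\begin{proof}
For the first bound we may assume that $w$ is large and $w\ge H_k^2$. Apply Lemma~\ref{loc} with $j=\lceil\log^2w\rceil$, $\ell=\lfloor w/(2j)\rfloor$ and $L=\infty$. If $k\in\mathcal A_{2j\ell}(\ell,\infty)$, then either $\bar R_{k+i}>\ell$ for some $|i|\le2w$, or $\bar R_{k-i}>i/2$ for some $i>2w$. By the definition of $H_k$, (P5) applies at these thresholds. So this event has probability $\ll w\rho(\ell)+\sum_{i>2w}\rho(i/2)\ll w^{1-\alpha}$. Since $K_k\le\sqrt w$, the term $Ee_k$ decays faster than any power of $w$.

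Now assume (P5$'$). By \eqref{dom}, $P(O_t>x)\le Ce^{-cx^\gamma}$ uniformly in $t$. For $i\ge1$, the time $t_i$ is $\G_{t_{i-1}}$-measurable, and only times $s\in[t_{i-1},t_i)$ contribute to $O_{t_i}$. Hence the same tail bound holds for $O_{t_i}$ given $\G_{t_{i-1}}$. Successive conditioning and the subadditivity of $x^\gamma$ give constants $c_2,C_2$ with
\[
Ee^{c_2(t_j-t_0)^\gamma}\le E\exp\Big(c_2\sum_{i<j}(t_{i+1}-t_i)^\gamma\Big)\le C_2^j .
\]
For $j=\lfloor\eps w^\gamma\rfloor$ with $\eps$ small, it follows that $P(t_j-t_0>w)\le e^{-c_2w^\gamma/2}$.

Use this and Lemma~\ref{trial} with $t_0=k-w$ and with $t_0=k+1$. Outside an event of probability $Ce^{-cw^\gamma}$, there is a good time in $[k-w+T,k]$, and the two-sided path visits $[k+1,k+w]$ at least $j$ times. Then $|X_k-X_k^{w,\infty}|\le C_\phi K_k\beta^j$.
\end{proof}

For fixed $n\ge2$, put $\bar\delta(w)=\max_{0\le k<n}\delta_k(w)$ and
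\[
d_n=1+\sum_{w=0}^n\bar\delta(w),\qquad D_n=1+\sum_{w=0}^n(w+1)\bar\delta(w).
\]
Lemma~\ref{ned} and \eqref{temp} give, for every $\eps>0$,
\begin{equation}\label{dD}
d_n\le C_{\omega,\eps}n^\eps,\qquad D_n\le C_{\omega,\eps}n^{(3-a)_++\eps}.
\end{equation}
Under (P5$'$) we have $\bar\delta(w)\le C_\omega\min\{1,ne^{-cw^\gamma}\}$, so
\begin{equation}\label{dD2}
d_n\le C_\omega(\log n)^{1/\gamma},\qquad D_n\le C_\omega(\log n)^{2/\gamma}.
\end{equation}

\begin{lem}\label{var}
$(a)$ There is $\bar c\in L^2(\P)$ with $|\Sigma_{k+1}^2-\Sigma_k^2|\le\bar c(\sigma^k\omega)$, and $\Sigma_n^2/n$ converges a.s.\ to a constant.\\
$(b)$ $|\Sigma_{k+1}^2-\Sigma_k^2|\ll d_n$ for $0\le k<n$.\\
$(c)$ Let $Q_k=\Var E[S_n\mid\G_k]$. Then $|V_k-Q_k|\ll D_n$ for $0\le k\le n$.
\end{lem}

\begin{proof}
Write $E_k=E[\,\cdot\mid\G_k]$. Let $i<i'$ and $w=\lfloor(i'-i-1)/2\rfloor$. The windows of radius $w$ around $i$ and $i'$ are disjoint. Replacing $X_i$ and $X_{i'}$ by their conditional expectations on these windows gives
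\begin{equation}\label{cov}
|E[X_iX_{i'}]|,\ |E[X_i\,E_kX_{i'}]|\le M_\phi(\delta_i(w)+\delta_{i'}(w)).
\end{equation}
This proves (b).

Let $\mathsf c_h(\omega)=E[X_{-h}X_0]$. Then
\[
\Sigma_{k+1}^2-\Sigma_k^2=\mathsf c_0(\sigma^k\omega)+2\sum_{h=1}^k\mathsf c_h(\sigma^k\omega).
\]
By \eqref{cov} and Lemma~\ref{ned}, $\sum_h\|\mathsf c_h\|_{L^2(\P)}<\infty$. Take $\bar c=2\sum_{h\ge0}|\mathsf c_h|$. Apply Birkhoff's theorem to the terms with $h\le h_0$ and to $\sum_{h>h_0}|\mathsf c_h|$, and let $h_0\to\infty$. This gives (a), with $\Sigma^2=\E[\mathsf c_0+2\sum_{h\ge1}\mathsf c_h]$.

For (c), put $S'=S_n-S_k$. Then
\[
Q_k-\Sigma_k^2=2E[S_k\,E_kS']+\|E_kS'\|_2^2-\|S_k-E_kS_k\|_2^2 .
\]
The first term is $O(D_n)$ by \eqref{cov}. Next, $\|E_kX_i\|_1\le\delta_i(i-k)$ for $i\ge k$, and $\|X_i-E_kX_i\|_1\le2\delta_i(k-1-i)$ for $i<k$. Expand the two squares. In each product, bound the factor whose index is farther from $k$ in $L^1$ and the other in $L^\infty$. Both squares are then $O(D_n)$. Since $Q_k$ is nondecreasing, the resulting bound passes from $\Sigma_k^2$ to $V_k$.
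\end{proof}

The last lemma is a finite-sample form of the conditioning argument of \cite{BLW}.

\begin{lem}\label{two}
Let $\eta_0,\dots,\eta_{3J}$ be independent. For $0\le i<3J$, let $Y_i$ be a centered function of $(\eta_i,\eta_{i+1})$, and put $Y=\sum_iY_i$. Let $q_0=0$ and $q_j=\Var E[Y\mid\eta_0,\dots,\eta_{3j-2}]$ for $1\le j\le J$. For $r>2$ put
\[
\mathcal E=\W_r\Big(\Big(\sum_{i<3j}Y_i\Big)_{j\le J},\ (B(q_j))_{j\le J}\Big).
\]
Then $\mathcal E^r\le C_r\sum_iE|Y_i|^r$. If $|Y_i|\le\tau$ for all $i$, then also $\mathcal E\le C_r\tau\log(2+J)$.
\end{lem}

\begin{proof}
Write $Y_{3j}+Y_{3j+1}+Y_{3j+2}=a_j^++d_j^++d_{j+1}^-+a_{j+1}^-$, where
\begin{align*}
a_j^+&=E[Y_{3j}\mid\eta_{3j}],\qquad a_{j+1}^-=E[Y_{3j+2}\mid\eta_{3j+3}],\\
d_j^+&=Y_{3j}-a_j^++E[Y_{3j+1}\mid\eta_{3j+1}],\\
d_{j+1}^-&=Y_{3j+1}-E[Y_{3j+1}\mid\eta_{3j+1}]+Y_{3j+2}-a_{j+1}^- .
\end{align*}
Set $a_0^-=d_0^-=0$. The variable $d_j^+$ depends on $(\eta_{3j},\eta_{3j+1})$ and has mean zero in $\eta_{3j+1}$. The variable $d_j^-$ depends on $(\eta_{3j-2},\eta_{3j-1},\eta_{3j})$ and has mean zero in $\eta_{3j-1}$. Put $v_j^\pm=E[(d_j^\pm)^2\mid\eta_{3j}]$.

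Given all the $\eta_{3j}$, the sums $d_j^++d_{j+1}^-$ are independent and centered, with variances $v_j^++v_{j+1}^-$. Apply Theorem~\ref{sak} conditionally and use the convexity of $\W_r^r$. At a cost bounded as in the statement, this replaces $\sum_{i<3j}Y_i$ by
\begin{equation}\label{mid}
\sum_{i<j}\zeta_i+\Big(a_j^-+\sqrt{v_j^-}N_j^-\Big),\qquad\zeta_i=a_i^++a_i^-+\sqrt{v_i^+}N_i^++\sqrt{v_i^-}N_i^- .
\end{equation}
Here the $N_i^\pm$ are standard Gaussians, independent of each other and of the $\eta_i$.

The $\zeta_i$ are independent and centered. By Jensen's inequality, their $r$th moments have sum at most $C_r\sum_iE|Y_i|^r$, and so do those of the bracketed terms in \eqref{mid}.

Suppose that $|Y_i|\le\tau$. Then $|a_i^\pm|$ and $(v_i^\pm)^{1/2}$ are at most $4\tau$. So the maximum of the bracketed terms has $L^r$ norm at most $C_r\tau\log(2+J)$. Moreover, given $\eta_{3i}$, the variable $\zeta_i$ is Gaussian with mean and standard deviation $O(\tau)$. Hence
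\[
E[|\zeta_i|^3e^{|\zeta_i|/\tau}\mid\eta_{3i}]\le C\tau E[\zeta_i^2\mid\eta_{3i}],
\]
and the hypothesis of Theorem~\ref{sak}(b) holds with $C\tau$ in place of $\tau$.

In both cases we can therefore discard the bracketed terms and apply Theorem~\ref{sak} to the $\zeta_i$. It remains to identify the variances. We have
\[
E[Y\mid\eta_0,\dots,\eta_{3j-2}]=\sum_{i<j}\big((a_i^++a_i^-)+d_i^++d_i^-\big),
\]
and the $3j$ terms on the right are orthogonal. Thus $q_j=\sum_{i<j}E\zeta_i^2$.
\end{proof}

\section{Proofs of main results}

In this section constants may depend on $\omega$, $p$ and $\eps$.

\subsection{A general estimate}
Let $1\le w\le n$. For $0\le k<n$, let $\tilde X_k$ be a centered function of the $\xi_s$ with $|s-k|\le w$, bounded by $2M_\phi$. Put $\tilde X_k=0$ for $k\ge n$, and define $\tilde S_k=\sum_{i=0}^{k-1}\tilde X_i$ and
\[
\Xi=\sum_{k=0}^{n-1}|X_k-\tilde X_k|,\qquad I_i=[2wi,2w(i+1)),\qquad Y_i^*=\max_{k\in I_i}|\tilde S_{k+1}-\tilde S_{2wi}| .
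\]

\begin{prop}\label{gen}
For $2\le p\le r$ with $r>2$,
\[
\mathcal D_p^\omega(n)\ll\|\Xi\|_p+\min\Big\{\Big(\sum_iE(Y_i^*)^r\Big)^{1/r},\ w\log n\Big\}+\sqrt{(D_n+wd_n)\log n}.
\]
\end{prop}

\begin{proof}
For $k\le n$ let $j(k)=\lfloor k/(6w)\rfloor$. Then $|S_k-\tilde S_{6wj(k)}|\le\Xi+3\max_iY_i^*$.

Let $\eta_0=(\xi_s)_{s<w}$, and let $\eta_i=(\xi_s)_{(2i-1)w\le s<(2i+1)w}$ for $i\ge1$. The block sum $Y_i=\sum_{k\in I_i}\tilde X_k$ is a function of $(\eta_i,\eta_{i+1})$, and $|Y_i|\le Y_i^*\ll w$. By Lemma~\ref{two} with $J=\lceil n/(6w)\rceil$, we can replace $\tilde S_{6wj}$ by $B(q_j)$ at the cost of the second term in the statement. Here $q_j=\Var E[\tilde S_n\mid\G_{(6j-3)w}]$ for $j\ge1$.

Define $q_j'$ in the same way with $S_n$ in place of $\tilde S_n$, and put $q_0'=0$. Let $\Pi_j$, $j\ge1$, be the martingale difference projections of the filtration $(\G_{(6j-3)w})_{j\ge1}$ on centered variables. Then $q_j-q_{j-1}=\|\Pi_j\tilde S_n\|_2^2$ and $q_j'-q_{j-1}'=\|\Pi_jS_n\|_2^2$. Build $(B(q_j))_j$ and $(B(q_j'))_j$ from the same independent standard Gaussians. Their difference is a Gaussian martingale of total variance
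\[
\sum_j\big(\|\Pi_j\tilde S_n\|_2-\|\Pi_jS_n\|_2\big)^2\le\sum_j\|\Pi_j(\tilde S_n-S_n)\|_2^2\le\|\Xi\|_2^2 .
\]
By Doob's inequality, this replacement costs $O(\|\Xi\|_2)$.

Finally, Lemma~\ref{var}(b),(c) gives $|V_k-q'_{j(k)}|\ll D_n+wd_n$. The maximum of the $n+1$ Gaussian variables $|B(V_k)-B(q'_{j(k)})|$ contributes the last term.
\end{proof}

We next pass to $\overline W_n^\omega$. With $N=N_n(t)$ we have $|\Sigma_n\overline W_n^\omega(t)-S_N|\le M_\phi$. By Lemma~\ref{var}(b), $V_N=\Sigma_N^2=t\Sigma_n^2+O(d_n)$ and $V_n\ll nd_n$. Since $B(t\Sigma_n^2)/\Sigma_n$ is a standard Brownian motion, \eqref{mod} yields
\begin{equation}\label{pass}
\Sigma_n\,\W_p(\overline W_n^\omega,B)\le\mathcal D_p^\omega(n)+C\sqrt{d_n\log n}.
\end{equation}

\subsection{Proof of Theorem~\ref{poly}}
Part (1) is Lemma~\ref{var}(a). Part (3) follows from (2), \eqref{pass} and \eqref{dD}. To prove (2), we may assume that $p\ge2$ and that $n$ is large. Put
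\[
L=\lceil n^{1/a}(\log n)^{b/a}\rceil,\quad\ell=\lceil L^{3/4}\rceil,\quad j=\lceil\log^2n\rceil,\quad w=2jL,\quad w'=2j\ell .
\]
Then $n\rho(L)\asymp1$, $L\ll r_p(n)$, $w'\le L$ and $w\le n/2$. Since $a>2$,
\begin{equation}\label{small}
ww'\rho(\ell)\le L^{1/4+o(1)}.
\end{equation}
By \eqref{dom} and \eqref{temp}, the bound $P(\bar R_s>x)\ll\rho(x)$ holds if $|s|\le2n$ and $x\ge\ell$, and also if $s<-2n$ and $x\ge|s|/2$.

Let $Z_k=X_k^{w,L}$ and $Z_k'=X_k^{w',\ell}$. We apply Proposition~\ref{gen} with $\tilde X_k=Z_k-EZ_k$ and $r=\max\{p,9a\}$. Define
\[
\mathcal H^+=\mathcal A_w(L,\infty),\qquad\mathcal H=\mathcal A_{w'}(L,\infty),\qquad\mathcal M=\mathcal A_{w'}(\ell,L).
\]
Lemma~\ref{loc} gives
\begin{gather*}
|X_k-Z_k|\ll1_{\mathcal H^+}(k)+e_k,\qquad|X_k-Z_k'|\ll1_{\mathcal H\cup\mathcal M}(k)+e_k,\\
|Z_k-Z_k'|\le|Z_k-X_k(\xi^L)|+|X_k(\xi^L)-Z_k'|\ll1_{\mathcal M}(k)+e_k .
\end{gather*}
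Here $e_k$ is the sum of the four error terms. It is bounded, and $Ee_k$ decays faster than any power of $n$, uniformly in $0\le k<n$. So $\|\sum_{k<n}e_k\|_r\ll1$.

\medskip\noindent{\bf Step 1. Estimate of $\Xi$.}
By the three bounds above, $|X_k-Z_k|\ll e_k$ unless $k\in\mathcal H$ or $k\in(\mathcal H^+\setminus\mathcal H)\cap\mathcal M$. Since $EX_k=0$, it follows that
\[
\|\Xi\|_p\ll1+\big\||\mathcal H\cap[0,n)|\big\|_p+\|\Theta\|_p,\qquad\Theta=|(\mathcal H^+\setminus\mathcal H)\cap\mathcal M\cap[0,n)| .
\]
We have $|\mathcal H\cap[0,n)|\le\sum_{s\le2n}\lambda_s$, with the independent variables
\[
\lambda_s=\min\{4\bar R_s,n\}1_{\{\bar R_s>L\}}\ \ (|s|\le2n),\qquad\lambda_s=n1_{\{\bar R_s>|s|/2\}}\ \ (s<-2n).
\]
For every $q\ge1$,
\begin{equation}\label{rp}
\sum_sE\lambda_s^q\ll nL^q\rho(L)+n\int_L^nx^{q-1}\rho(x)\,\rmd x+n^{q+1}\rho(n)\asymp r_q(n)^q .
\end{equation}
Using this with $q=1$ and $q=p$ in \eqref{ros} gives $\||\mathcal H\cap[0,n)|\|_p\ll r_p(n)$.

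Next, $\Theta\le2w\nu$, where $\nu$ is the number of $s$ with $\lambda_s>0$. This is a sum of independent indicators with $E\nu\ll1$, so $\|\Theta\|_{2p-1}\ll w$. If $k\in\mathcal H^+\cap\mathcal M$, two different times $s$ are responsible. A union bound over pairs, independence and \eqref{small} give
\[
E\Theta\ll n\cdot w\rho(L)\cdot w'\rho(\ell)\le L^{1/4+o(1)}.
\]
By the Cauchy--Schwarz inequality,
\[
E\Theta^p\le(E\Theta)^{1/2}(E\Theta^{2p-1})^{1/2}\le L^{p-3/8+o(1)}.
\]
Therefore $\|\Xi\|_p\ll r_p(n)$.

\medskip\noindent{\bf Step 2. Estimate of the block maxima.}
Cut $I_i$ into intervals of length at most $2w'$, all but the last of length exactly $2w'$. The sums of $Z_k'-EZ_k'$ over the even intervals are independent, centered and $O(w')$. The same is true for the odd intervals. By the Marcinkiewicz--Zygmund and Doob inequalities, the maximal partial sum of $Z_k'-EZ_k'$ over $I_i$ has $L^r$ norm $O(\sqrt{ww'})$. Hence
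\[
\|Y_i^*\|_r\ll\sqrt{ww'}+\big\||\mathcal M\cap I_i\cap[0,n)|\big\|_r .
\]
The last cardinality is at most
\[
\sum_s(\bar R_s+2w'+1)1_{\{\ell<\bar R_s\le L\}},
\]
where the sum runs over $O(w)$ times with $|s|\le2n$. The means of these terms have sum $\ll ww'\rho(\ell)\ll\sqrt{ww'}$. As $r>a$, each term has $r$th moment $\ll(w')^r+L^r\rho(L)$. Apply \eqref{ros} and sum over the $O(n/w)$ blocks. Since $r>8a$,
\[
\sum_iE(Y_i^*)^r\ll n(ww')^{r/2}+nL^r\rho(L)\ll L^{a+7r/8+o(1)}+L^r\ll L^r .
\]

\medskip\noindent{\bf Step 3. Conclusion.}
For $a>2$ we have $(3-a)_+<2/a$, because $(a-1)(a-2)>0$. So \eqref{dD}, with $\eps$ small, gives $(D_n+wd_n)\log n\ll L^2$. All three terms in Proposition~\ref{gen} are therefore $O(r_p(n))$. \qed

\subsection{Proof of Theorem~\ref{expo}}
We may assume that $p\ge2$ and that $n$ is large. Take $w=\lceil(C'\log n)^{1/\gamma}\rceil$ and $\tilde X_k=E[X_k\mid\xi_s,\ |s-k|\le w]$. If $C'$ is large enough, Lemma~\ref{ned} and \eqref{temp} give
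\[
\|X_k-\tilde X_k\|_p^p\ll\delta_k(w)\ll n^{-p}\qquad(0\le k<n).
\]
So $\|\Xi\|_p\ll1$. By \eqref{dD2}, $D_n+wd_n\ll w^2$. Proposition~\ref{gen} gives $\mathcal D_p^\omega(n)\ll w\log n$, and \eqref{pass} completes the proof. \qed

\subsection{Proof of Theorem~\ref{low}}
Only the lower bounds remain to be proved. If $\Phi$ is a $2$-Lipschitz functional on paths, then
\begin{equation}\label{dual}
2\W_p(\overline W_n^\omega,B)\ge\|\Phi(\overline W_n^\omega)\|_p-\|\Phi(B)\|_p .
\end{equation}
Call $k\ge1$ a \emph{record} if $\Sigma_k^2>V_{k-1}$. If $k\le n$ is a record and $\Sigma_k^2\le\Sigma_n^2$, then $N_n(\Sigma_k^2/\Sigma_n^2)=k$. Hence
\begin{equation}\label{rec}
|\Sigma_n\overline W_n^\omega(\Sigma_k^2/\Sigma_n^2)-S_k|\le M_\phi .
\end{equation}

\medskip\noindent{\bf Proof of (1).}
Let $L$ be as in the proof of Theorem~\ref{poly}, and let $n$ be large. Then $V_{\lfloor n/2\rfloor}<\Sigma_n^2$. By Lemma~\ref{var}(a), $V_{\lfloor n/2\rfloor}\asymp n$ is at most the sum of $\bar c(\sigma^{k-1}\omega)$ over the records $k\le n/2$. The Cauchy--Schwarz inequality and Birkhoff's theorem show that there are at least $\kappa_0n$ such records, for some constant $\kappa_0>0$.

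Let $y\in[L,n/4]$ be an integer. Cut $[1,n/2]$ into at most $n/y$ intervals of length at most $y$, and discard the last $\lceil\kappa_0y/2\rceil$ records in each. Discard also the times $s$ for which $m(R_s>k)<c_*\rho(k)$ for some $k\ge L$; by Birkhoff's theorem there are $o(n)$ of them. At least $\kappa_0n/3$ records $s$ remain. Each is followed by a record $s'\le n/2$ with $\kappa_0y/2\le s'-s\le y$.

For such $s$, let $\mathcal U_s$ be the event that $s$ is good, $\varepsilon_s=1$ and $r(J_s)>2y$. Goodness of $s$ is independent of $\xi_s$, so $P(\mathcal U_s)\asymp\rho(y)$. By \eqref{dom}, any two of these events hold together with probability $O(\rho(y)^2)$. As $n\rho(y)\ll1$, the second moment inequality gives
\[
P\Big(\bigcup_s\mathcal U_s\Big)\ge c\,n\rho(y).
\]
On $\mathcal U_s$, the path starts an excursion longer than $2y$ at time $s$. Thus $S_{s'}-S_s\ge c_*\kappa_0y/2-C$. On the other hand, $\Sigma_{s'}^2-\Sigma_s^2\ll yn^\eps$ by Lemma~\ref{var}(b) and \eqref{dD}.

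Fix $\eps<1/(2a)$ and define
\[
\Phi(f)=\sup_{0\le t\le t'\le1}\big(f(t')-f(t)-n^{1/2-2\eps}(t'-t)\big)\ge0 .
\]
By \eqref{rec}, $P(\Phi(\overline W_n^\omega)\ge cy/\sqrt n)\ge c\,n\rho(y)$, uniformly in $y\in[L,n/4]$. Integrating as in \eqref{rp}, we obtain $\|\Phi(\overline W_n^\omega)\|_p\ge c\,n^{-1/2}r_p(n)$.

For Brownian motion, consider separately the cases $t'-t\ge n^{-2}$ and $t'-t<n^{-2}$. This gives
\[
\Phi(B)\ll(1+\Upsilon^2)\,n^{-1/2+2\eps}\log n,
\]
so $\|\Phi(B)\|_p=o(L/\sqrt n)$. Now apply \eqref{dual}.

For an example, take a tower independent of $\omega$, with affine branches on $\Lambda=[0,1)$ and $m(R=k)\asymp k^{-a-1}(\log(k+1))^b$. Let $\bar r=\int R\,\rmd m$ and $\phi(x,l)=1/\bar r-1_{\{l=0\}}$. Then $-S_n$ is a centered renewal count, so $\Sigma^2=\Var(R)/\bar r^{3}>0$. All the hypotheses hold.

\medskip\noindent{\bf Proof of (2).}
The argument is of Erd\H os--R\'enyi type \cite{ER}. The driving system is the shift on a stationary renewal process on $\Z$, whose gaps have length $2^i$ with probability $\frac34\,4^{-i}$, $i\ge0$. It is ergodic, and the mean gap is $3/2$. If the gap containing $0$ has length $2^i$, put
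\[
y(\omega)=y_i:=\lceil(1+i/4)^{1/\gamma}\rceil .
\]
The tower does not depend on $\omega$. It has affine branches on $\Lambda=[0,1)$, with letters $(k,+)$ and $(k,-)$ for $k\ge1$. Both have return time $k$ and mass $p_k/2$, where $p_k$ is proportional to $e^{-k^\gamma}$. Then (P5$'$) holds, the successive letters after a return are i.i.d., and $\mu_\omega=m/\bar r$ with $\bar r=\sum_kkp_k$.

Let $\phi_\omega=\pm1$ on the column over the letter $(y(\omega),\pm)$, and $\phi_\omega=0$ elsewhere. Different excursions have independent symmetric signs. So all covariances are nonnegative, and with $y=y(\sigma^k\omega)$,
\begin{equation}\label{inc}
yp_y/\bar r\le\Sigma_{k+1}^2-\Sigma_k^2\le2y^2p_y/\bar r .
\end{equation}
In particular, $\Sigma^2>0$ and every $k\ge1$ is a record.

Let $i=\lfloor\frac14\log_2n\rfloor$. For a.e.\ $\omega$ and large $n$, the first $\lfloor n/2\rfloor$ complete gaps after time $0$ lie in $[1,n)$. The probability that none of them has length $2^i$ is at most $e^{-c\sqrt n}$. By the Borel--Cantelli lemma, for a.e.\ $\omega$ and all large $n$ there is a gap $I\subset[1,n)$ of length $2^i$. Fix such an $\omega$, and write $y=y_i\asymp(\log n)^{1/\gamma}$. Note that $p_y\asymp e^{-i/4}$.

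For a small constant $\theta\in(0,1/3)$, put
\[
k=\Big\lfloor\frac{i}{4\log(4/\theta)}\Big\rfloor,\qquad g=\lceil\theta k/p_y\rceil .
\]
Starting at the first return at or after $\min I$, form $\lfloor2^i/(4\bar rg)\rfloor$ consecutive groups of $g$ excursions. For large $n$ there are at least $e^{i/3}$ groups. By a sixth moment bound, a given group lasts longer than $2\bar rg$ with probability $O(g^{-3})$, and $2^ig^{-3}\to0$. Also, with probability tending to $1$, the first return occurs in the first half of $I$. So with probability tending to $1$, all groups last at most $2\bar rg$ and lie in $I$.

A group contains exactly $k$ letters $(y,+)$ and no letter $(y,-)$ with probability
\[
\binom gk\Big(\frac{p_y}2\Big)^k(1-p_y)^{g-k}\ge\Big(\frac\theta2\Big)^ke^{-2\theta k-2}\ge e^{-2}\Big(\frac\theta4\Big)^k\ge e^{-2-i/4}.
\]
The groups are independent, so one of them has this property with probability tending to $1$. Over this group the Birkhoff sum increases by $ky$. By \eqref{inc}, the variance increases by at most $4gy^2p_y\le h:=5\theta ky^2$.

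Let $\Phi(f)=\sup\{|f(t)-f(t')|:|t-t'|\le h/\Sigma_n^2\}$. For large $n$, \eqref{rec} and \eqref{mod} give
\[
\Sigma_nE\Phi(\overline W_n^\omega)\ge\frac{ky}2,\qquad\Sigma_nE\Phi(B)\le C\sqrt{h\log n}\le Cky\sqrt{\theta\log(4/\theta)},
\]
with $C$ independent of $\theta$. Choose $\theta$ so that the last expression is at most $ky/4$. Then \eqref{dual} yields
\[
\W_1(\overline W_n^\omega,B)\ge\frac{ky}{8\Sigma_n}\asymp n^{-1/2}(\log n)^{1+1/\gamma}.
\]
Since $\W_p\ge\W_1$, the proof is complete. \qed

\subsection{Proof of Corollary~\ref{asip}}
Let $k_0=0$. For $i\ge1$, let $k_i=2^i$ in the polynomial case and $k_i=2^{2^i}$ under (P5$'$). For $k\in[k_i,k_{i+1})$, put $\hat X_k=E[X_k\mid\xi_s,\ k_i\le s<k_{i+1}]$, and let $\Xi_i=\sum_{k_i\le k<k_{i+1}}|X_k-\hat X_k|$. Then $E\Xi_i\ll d_{k_{i+1}}$.

Fix $p\ge2$, with $p<a$ in the polynomial case. Apply Theorem~\ref{poly}(2) or Theorem~\ref{expo} with $n=k_{i+1}$. This couples $\xi$ with a Brownian motion, with a maximal error $\mathcal E_i$ of $L^p$ norm $O(\varrho_i)$. Here $\varrho_i$ is $r_p(k_{i+1})$ or $(\log k_{i+1})^{1+1/\gamma}$, respectively. Retain only the joint law of $(\xi_s)_{k_i\le s<k_{i+1}}$ and the Brownian increments on $[V_{k_i},V_{k_{i+1}}]$.

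Take the product of these laws over $i$, and add independent $\xi_s$ for $s<0$. Concatenating the increments, and extending independently if $V_k$ is bounded, gives one Brownian motion $B$ coupled with $\xi$. The maximal error between the partial sums of $\hat X_k$ on the $i$th block and the increments of $B(V_k)$ is stochastically dominated by $2\mathcal E_i+\Xi_i$, computed in the $i$th coupling.

By Markov's inequality and the Borel--Cantelli lemma, almost surely the $i$th block contributes $O(i^{1/p+\eps/2}\varrho_i+i^2d_{k_{i+1}})$ to $\max_k|S_k-B(V_k)|$. The second term is negligible by \eqref{dD} and \eqref{dD2}, and $\varrho_i$ grows geometrically. Summing over $i$, with $p$ close to $a$ in the polynomial case, gives the stated rates. Gluing along $(X_k)_{k\ge0}$ transfers the coupling to an extension of $(\Delta_\omega,\mu_\omega)$. \qed

\section{Examples}

The projection $(x,l)\mapsto f_{\sigma^{-l}\omega}^lx$ intertwines $F_\omega$ and $f_\omega$. So our results apply to any observable of the original system whose centered lift belongs to $\mathcal F_\beta^K$. A criterion for H\"older observables is given in \cite[Proposition~7.1]{LSVW}. Below we assume $\Sigma^2>0$.

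\begin{exam}[Random intermittent maps]
Let $T_\alpha(x)=x(1+(2x)^\alpha)$ on $[0,\frac12]$ and $T_\alpha(x)=2x-1$ on $(\frac12,1]$. Take $f_\omega=T_{\alpha(\omega)}$ with $0<\alpha_0\le\alpha(\omega)\le\alpha_1<1$, and a H\"older observable $\varphi$. The first return to $(\frac12,1]$ satisfies (P1), (P2) and (P4), and the lift of $\varphi$ has constant $K$; see \cite{BBR,KL,LSVW}. Comparison with $T_{\alpha_1}$ gives $m(R_\omega>k)\ll k^{-1/\alpha_1}$, and hence (P6).

If $\alpha_1<1/2$, then for any ergodic driving system
\[
\W_p(\overline W_n^\omega,B)=O(n^{\alpha_1-1/2}),\qquad p<1/\alpha_1 .
\]
In the i.i.d.\ cases treated in \cite[Section~5]{BBR}, (P5) holds with $a=1/\alpha_0$ and some $b$. There we obtain the rate $n^{\alpha_0-1/2}(\log n)^{b\alpha_0}$ for all $\alpha_0<1/2$, $\alpha_1<1$ and $p<1/\alpha_0$. The result of \cite{LSVW} requires $\alpha_0<1/5$.
\end{exam}

\begin{exam}[Towers with exponential tails]
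For the expanding towers of \cite{ABRV}, which have uniform exponential tails and ergodic driving, Theorem~\ref{expo} gives the rate $n^{-1/2}(\log n)^2$ in every $\W_p$.
\end{exam}

\begin{exam}[Deterministic towers]
Suppose that neither the tower nor $\phi$ depends on $\omega$. By \eqref{cov} and Lemma~\ref{ned}, $|\Sigma_k^2-k\Sigma^2|\ll k^{(3-a)_++\eps}$, and this difference is bounded under (P5$'$). So $V_k$ can be replaced by $k\Sigma^2$ in $\mathcal D_p^\omega(n)$. The upper bounds then hold for the usual polygonal process through the points $(k/n,S_k/\sqrt n)$, with limit $\Sigma B$. For nonuniformly expanding maps modeled by such towers with $a>4$, this passes the barrier $n^{-1/4}$ raised in \cite{FW}.

For a single map $T_\alpha$ with $\alpha<1/2$, we have $m(R>k)\asymp k^{-1/\alpha}$. If $\varphi(0)$ differs from the mean of $\varphi$, then Theorem~\ref{low}(1) applies to $\varphi$ or to $-\varphi$. The distance $\W_p(\overline W_n,B)$ is then of exact order $n^{\alpha-1/2}$ for every $p<1/\alpha$.
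\end{exam}

\end{document}
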